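\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\oG}{{\overline G}}
\newcommand{\pG}{{\partial G}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Dom}{{\rm D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\title{Analyticity and eigenvalue asymptotics for diffusion processes with arbitrary nonsticky boundary conditions}
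\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a second-order elliptic operator in a bounded domain with an arbitrary boundary condition, local or nonlocal, that defines a Markov process spending zero time on the boundary. If the domain has no narrow corners (for instance, if it is of class $C^1$), we prove that the semigroup is analytic and compact and that the complex eigenvalues obey Weyl's law. All estimates are independent of the boundary condition. For the Laplacian in convex domains and in plane domains with angles, the geometric assumption is also necessary. In particular, an angle of opening at most $\pi/2$ admits a nonlocal condition whose Feller generator has the whole left half-plane as its spectrum.
\end{abstract}

\section{Introduction and Preliminaries}

The boundary conditions under which a differential operator on an interval generates a Markov process were classified by Feller~\cite{Feller}. For a domain $G\subset\bbR^d$, Ventsel~\cite{Ventsel} showed that such a condition may combine absorption, reflection, diffusion along the boundary, jumps, and a viscosity term, which keeps the particle on the boundary for a positive time. The corresponding Feller semigroups were constructed in~\cite{SU,BCP,Taira} in the transversal case and in~\cite{GalSk,Gur} in the nontransversal case. In the latter, the condition reads
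\begin{equation}\label{eqBC}
u(y)=\bB u(y):=\int_{\oG}u(\eta)\,\mu(y,d\eta),\qquad y\in\pG,
\end{equation}
where $\mu(y,\cdot)$ is a nonnegative Borel measure of mass at most one. Gurevich~\cite{Gur} treated plane domains with angles and measures of full mass whose supports approach the boundary. He also showed that a Feller semigroup may fail to exist~\cite{GurNon}.

The regularity of these semigroups has been studied for one class of conditions at a time. Analyticity in the uniform norm is known for regular local conditions~\cite{Stewart} and for degenerate Robin conditions~\cite{Taira}. Arendt, Kunkel, and Kunze~\cite{AKK16} proved analyticity and compactness for~\eqref{eqBC} in general Dirichlet regular domains, provided that $\mu(y,\cdot)$ is weakly continuous in $y$ and does not charge $\pG$; in~\cite{AKK18} they treated nonlocal Robin conditions. In both papers the nonlocal term is handled as a perturbation of a local problem.

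Spectra of nonlocal problems were studied in~\cite{Sk,BP,KLPT}, among other works. The classical approach to non-self-adjoint eigenvalue asymptotics~\cite{Agmon} needs Sobolev regularity up to the boundary, which general nonlocal problems lack. Even when $\mu$ does not depend on $y$, the numerical range in $L_2(G)$ is the whole plane, and the existence of a nonzero eigenvalue for a general $\mu$ is noted in~\cite{KLPT} as unproved.

In this paper we make no assumption on the form of the boundary condition. We consider all \emph{Markov realizations} of an elliptic operator, that is, all ways of continuing the diffusion after it reaches $\pG$ so that it spends zero time on $\pG$ (Definition~\ref{defMR}). We assume only that $G$ satisfies an interior cone condition with sufficiently wide cones (Condition~\ref{condCone}), and we obtain the following results.
\begin{enumerate}
\item Every Markov realization generates an analytic semigroup in $L_\infty(G)$. The sector and the resolvent bound are the same for all realizations (Theorem~\ref{thAn}).
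\item Every Markov realization has discrete spectrum, and its eigenvalues obey Weyl's law uniformly over all realizations. For Lipschitz coefficients, the heat trace has a remainder of the sharp order $t^{-(d-1)/2}$ (Theorem~\ref{thWeyl}).
\item These conclusions apply to Feller semigroups without sojourn on the boundary, and to the minimal solution of the problem with condition~\eqref{eqBC} for an arbitrary Borel kernel $\mu$ (Sec.~\ref{secFeller}).
\item For the Laplacian in convex domains and in plane domains with angles, the cone condition is necessary and sufficient (Corollary~\ref{corIff}). In the plane it says that all angles exceed $\pi/2$.
\end{enumerate}

The proofs rest on one estimate: at every small time scale, the process cannot spend almost all its time in a thin boundary layer, whatever the boundary condition. We prove it for the killed diffusion and transfer it to all realizations by Hunt's approximation of excessive measures by potentials (see~\cite{Getoor}). The critical cone is known from the comparison of exit times with Green functions by Bieniek, Burdzy, and Finch~\cite{BBF} and by Atar, Athreya, and Chen~\cite{AAC}; our Lemma~\ref{lBarrier} is a scale-invariant estimate of the same kind. To count eigenvalues, we change the measure so that the semigroup becomes Hilbert--Schmidt, as in Pietsch's theory of $2$-summing operators~\cite{Pietsch}.

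\bigskip

We end this section with the facts on semigroups that we need. A \emph{Feller semigroup} on a closed subspace $X\subset C(\oG)$ is a strongly continuous semigroup of nonnegative contractions. By the Hille--Yosida theorem, a densely defined operator generates one if, for all large $q$, its resolvent exists, is nonnegative, and has norm at most $1/q$.

A closed operator $\bP$ in a complex Banach space, not necessarily densely defined, is called \emph{sectorial} if there are $M,q_0>0$ and $\vartheta\in(0,\pi/2)$ such that
\begin{equation}\label{eqSect}
\|(\lambda\bI-\bP)^{-1}\|\le M/|\lambda|\qquad\text{for }|\lambda|\ge q_0,\ |\arg\lambda|\le\pi/2+\vartheta.
\end{equation}

\begin{theorem}[see Sec.~2.1 in~\cite{Lunardi} and Theorem~1.7.7 in~\cite{ABHN}]\label{thSG}
A sectorial operator $\bP$ generates a semigroup $\bT_t$ that is analytic for $|\arg t|<\vartheta$, takes values in $\Dom(\bP)$, satisfies $\bT_t'=\bP\bT_t$, and is strongly continuous on $\overline{\Dom(\bP)}$. For large $q$, the resolvent $\bR_q=(q\bI-\bP)^{-1}$ is the Laplace transform of $\bT_t$, and
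\begin{equation}\label{eqPW}
\bT_t=\lim_{n\to\infty}\Big(\frac nt\,\bR_{n/t}\Big)^{n+1},\qquad t>0.
\end{equation}
\end{theorem}

\section{Markov Realizations of Elliptic Operators}

Let $G\subset\bbR^d$, $d\ge2$, be a bounded domain. Put $\rho(y)=\operatorname{dist}(y,\bbR^d\setminus G)$ and
$$
P_0u=\sum_{j,k=1}^d p_{jk}(y)u_{y_jy_k}+\sum_{j=1}^dp_j(y)u_{y_j}+p_0(y)u .
$$

\begin{condition}\label{condP}
The coefficients are real, bounded, and uniformly H\"older continuous in $\bbR^d$ with exponent $\alpha\in(0,1]$. The matrix $a(y)=(p_{jk}(y))$ is symmetric and uniformly positive definite, and $p_0\le0$.
\end{condition}

This condition is assumed throughout. We write $\|\cdot\|$ for the supremum norm and the associated operator norm. We denote by $W(G)$ the space of continuous functions that belong to $W^2_{p,\rm loc}(G)$ for all $p<\infty$. Interior estimates and maximum principles are used as in Chapters~6 and~9 of~\cite{GT}. Up to the end of Sec.~\ref{secWeyl}, the constants $c,C$ depend only on $G$ and $P_0$.

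\begin{definition}\label{defMR}
A \emph{Markov resolvent} for $P_0$ is a family of nonnegative Borel kernels $\bR_q(y,d\eta)$ on $G$, $q>0$, with the following properties:
\begin{enumerate}
\item $q\bR_q1\le1$;
\item $\bR_q=\bR_{q+n}+n\bR_q\bR_{q+n}=\bR_{q+n}+n\bR_{q+n}\bR_q$ for all $q,n>0$;
\item if $f\in C_0^\infty(G)$, then $u=\bR_qf$ belongs to $C^2(G)$ and $qu-P_0u=f$.
\end{enumerate}
\end{definition}

In probabilistic terms, $\bR_q(y,\cdot)$ is the discounted occupation measure of a process that moves in $G$ as the diffusion governed by $P_0$. Its behavior at the boundary is unrestricted. The absence of sojourn on $\pG$ is expressed by the fact that the resolvent identity holds for kernels on $G$ alone.

By interior estimates and a monotone class argument, $u=\bR_qf$ belongs to $W(G)$ and solves $qu-P_0u=f$ almost everywhere for every bounded Borel function $f$.

Let $G_l$ be smooth domains that exhaust $G$, $\overline{G_l}\subset G_{l+1}$, and let $\bR_q^{(l)}$ be the resolvents of the Dirichlet problems in $G_l$. They increase to a Markov resolvent $\bR_q^0$, which describes the killed diffusion and has absolutely continuous kernels. By the maximum principle in $G_l$, we have $\bR_q^0f\le u$ whenever $u\ge0$, $u\in W(G)$, and $qu-P_0u=f\ge0$. In particular, $\bR_q^0\le\bR_q$ for every Markov resolvent.

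\begin{lemma}\label{lKill}
We have $0\le1-q\bR_q^01(y)\le C/(q\rho(y)^2)$ for $y\in G$ and $q>0$.
\end{lemma}
\begin{proof}
The function $w=1-q\bR_q^01$ satisfies $0\le w\le1$ and $(q-P_0)w=-p_0$. Let $r<\rho(y)$ and $\psi(x)=(|x-y|^2+C/q)/r^2$. If $C$ is large, then $(q-P_0)\psi\ge-p_0$ for $|x-y|<r$. Also $\psi\ge1$ for $|x-y|=r$. Hence $w(y)\le\psi(y)=C/(qr^2)$.
\end{proof}

The next lemma allows us to avoid any description of the boundary condition. Note that the function $f$ in it may change sign.

\begin{lemma}\label{lTransfer}
Let $\bR_q$ be a Markov resolvent. Then the measures $\bR_q(y,\cdot)$ are absolutely continuous. If $f$ is a bounded Borel function and $\bR_q^0f\ge0$ in $G$, then $\bR_qf\ge0$ in $G$.
\end{lemma}
\begin{proof}
Fix $y$ and put $m=\bR_q(y,\cdot)$. Define absolutely continuous measures $m_n$ by $m_n(f)=n\,m(\bR^0_{q+n}f)$. Since $\bR_q\ge n\bR_q\bR_{q+n}\ge n\bR_q\bR^0_{q+n}$, we have $m_n\le m$. By Lemma~\ref{lKill} and dominated convergence, $m_n(G)\to m(G)$ as $n\to\infty$. Thus $m_n\to m$ in total variation, and $m$ is absolutely continuous.

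The resolvent identity for $\bR^0_q$ gives
$$
n(m-m_n)(\bR_q^0f)=n\,m\big(\bR^0_qf-n\bR^0_{q+n}\bR^0_qf\big)=n\,m(\bR^0_{q+n}f)=m_n(f).
$$
If $\bR^0_qf\ge0$, the left-hand side is nonnegative. Let $n\to\infty$.
\end{proof}

By Lemma~\ref{lTransfer}, the operators $\bR_q$ act in the complex space $L_\infty(G)$. They are injective because $(q-P_0)\bR_qf=f$. Hence $\bR_q=(q\bI-\bP)^{-1}$, where $\bP$ is a closed operator with $\Dom(\bP)\subset W(G)$ and $\bP u=P_0u$. We call $\bP$ a \emph{Markov realization} of $P_0$. Since $\|\bR_q\|\le1/q$ for all $q>0$, the half-plane $\Re\lambda>0$ lies in its resolvent set.

\section{Wide Cones and the Boundary Layer}

For a proper subdomain $\Sigma$ of the unit sphere, let $\Lambda(\Sigma)$ be the first Dirichlet eigenvalue of $-\Delta_S$ in $\Sigma$, where $\Delta_S$ is the Laplace--Beltrami operator. Put
$$
K(z,\Sigma,h)=\{z+r\,a(z)^{1/2}\sigma:\ 0<r<h,\ \sigma\in\Sigma\}.
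$$

\begin{condition}\label{condCone}
There are $h>0$ and finitely many domains $\Sigma_1,\dots,\Sigma_N$ on the unit sphere with $\Lambda(\Sigma_i)<2d$ such that, for each $z\in G$, at least one of the cones $K(z,\Sigma_i,h)$ lies in $G$.
\end{condition}

\begin{remark}\label{rCone}
It suffices to check the condition for $z$ near each boundary point. Recall that $\Lambda(\Sigma)$ is the infimum of $\Lambda(\Sigma')$ over smooth domains $\Sigma'\Subset\Sigma$. For a hemisphere $\Lambda=d-1$, and for the cap $\{\sigma_d>d^{-1/2}\}$ we have $\Lambda=2d$. Hence the condition holds for every $P_0$ if $\pG\in C^1$. For $P_0=\Delta$ it also holds in the following cases.
\begin{enumerate}
\item The domain is Lipschitz with constant less than $(d-1)^{-1/2}$.
\item The domain is plane, $\pG$ is smooth outside a finite set, and near each point of this set $G$ is an angle of opening in $(\pi/2,2\pi)$. Indeed, $\Lambda=(\pi/\omega)^2$ for an arc of length $\omega$, and a reflex angle is a union of two half-planes.
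\item The domain is convex and $\Lambda(\Sigma_g)<2d$ for all $g\in\pG$, where $\Sigma_g$ is the spherical section of the tangent cone $\bigcup_{r>0}(G-g)/r$. Indeed, if $\Sigma\Subset\Sigma_g$ and $h$ is small, then $z+h\overline\Sigma\subset G$ for all $z\in G$ near $g$, and so $K(z,\Sigma,h)\subset G$ by convexity.
\end{enumerate}
\end{remark}

Put $\omega_q(y)=\min(1,\sqrt q\,\rho(y))$.

\begin{lemma}\label{lBarrier}
Let Condition~\ref{condCone} hold. Then there are $\delta\in(0,1/2]$ and $q_1>0$ such that $\bR_q^0(\omega_q-2\delta)\ge0$ in $G$ for all $q\ge q_1$.
\end{lemma}
\begin{proof}
1. Choose smooth domains $\Sigma_i''\Subset\Sigma_i'\Subset\Sigma_i$ with $\Lambda_i=\Lambda(\Sigma_i'')<2d$. Let $\psi_i$ be the first eigenfunction in $\Sigma''_i$, normalized so that $0<\psi_i\le1/2$. Put $\Psi_i=\psi_i+\varepsilon\psi_i^2$. Then
$$
(\Delta_S+2d)\Psi_i=(2d-\Lambda_i)\psi_i+2\varepsilon\big(|\nabla\psi_i|^2+(d-\Lambda_i)\psi_i^2\big).
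$$
By Hopf's lemma, $\nabla\psi_i\ne0$ on $\partial\Sigma_i''$. We can therefore fix $\varepsilon\in(0,1)$ so small that this expression is at least $2c_*>0$ in $\overline{\Sigma_i''}$ for all $i$. Extend $\Psi_i$ by zero to the sphere.

The set $Z_i=\{z\in\oG:K(z,\Sigma_i',h/2)\subset G\}$ is compact. For $z\in Z_i$ and $q\ge16/h^2$, define
$$
\phi_{z,i}(y)=\big(|\xi|^2\Psi_i(\xi/|\xi|)-\sqrt q\,|\xi|^3\big)_+,\qquad\xi=a(z)^{-1/2}(y-z).
$$
This function is continuous in $(y,z)$.

2. Consider the open set where $\phi=\phi_{z,i}$ is positive. There $\phi$ is smooth, $\xi/|\xi|\in\Sigma_i''$, and $|\xi|<q^{-1/2}\le h/4$. The ball of radius $c|\xi|$ centered at $y$ lies in $K(z,\Sigma_i',h/2)\subset G$. Hence
$$
\phi\le|\xi|^2\le C\rho(y)^2,\qquad q|\xi|^2\le\sqrt q\,|\xi|\le C\omega_q(y).
$$
Moreover, $|\nabla\phi|\le C|\xi|$, $|\nabla^2\phi|\le C$, and
$$
\sum_{j,k}p_{jk}(z)\phi_{y_jy_k}=\Delta_\xi\phi\ge2c_*-3(d+1)\sqrt q\,|\xi|.
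$$
It follows that $(P_0-q)\phi\ge2c_*-Cq^{-\alpha/2}-C_1\omega_q$, where we may assume $C_1\ge c_*$. Put $2\delta=c_*/C_1$. For all large $q$,
\begin{equation}\label{eqSub}
(q-P_0)\phi_{z,i}\le C_1(\omega_q-2\delta)\qquad\text{wherever }\phi_{z,i}>0 .
\end{equation}

3. Let $v=\max_i\max_{z\in Z_i}\phi_{z,i}$. Then $v$ is continuous and $0\le v\le C\rho^2$. We claim that $v>0$ in $G$. Let $y\in G$ and $K(y,\Sigma_i,h)\subset G$. The closure of $K(y,\Sigma_i',h/2)$ is a compact subset of $G$, so all points near $y$ belong to $Z_i$. Take $\sigma\in\Sigma_i''$ and $z=y-s\,a(y)^{1/2}\sigma$. Then $\xi=s(\sigma+o(1))$ as $s\downarrow0$, and $\phi_{z,i}(y)>0$ for small $s$.

4. Put $w_l=C_1\bR_q^{(l)}(\omega_q-2\delta)\in C^2(G_l)\cap C(\overline{G_l})$. Suppose that $v-w_l$ attains a positive maximum at $y^0\in G_l$. Choose $z,i$ with $\phi_{z,i}(y^0)=v(y^0)>0$. Then $\phi_{z,i}-w_l$ also has a positive maximum at $y^0$. Hence $(q-P_0)(\phi_{z,i}-w_l)(y^0)>0$, contrary to~\eqref{eqSub}. Thus $v-w_l\le\max_{\partial G_l}v$. Letting $l\to\infty$, we obtain $C_1\bR^0_q(\omega_q-2\delta)\ge v\ge0$.
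\end{proof}

Let $\chi_q$ be the characteristic function of the layer $\{y\in G:\rho(y)<\delta/\sqrt q\}$.

\begin{corollary}\label{corLayer}
Let Condition~\ref{condCone} hold. Then every Markov resolvent satisfies
\begin{equation}\label{eqKey}
q\bR_q\chi_q\le1-\delta,\qquad q\ge q_1 .
\end{equation}
\end{corollary}
\begin{proof}
We have $\omega_q-2\delta\le1-\delta-\chi_q$. By Lemmas~\ref{lBarrier} and~\ref{lTransfer}, it follows that $\bR_q\chi_q\le(1-\delta)\bR_q1$.
\end{proof}

\begin{lemma}\label{lVol}
Let Condition~\ref{condCone} hold. Then $\int_G(1-q\bR_q^01)\,dy\le Cq^{-1/2}$ for $q>0$.
\end{lemma}
\begin{proof}
By the cone condition, there are $c,h'>0$ and finitely many unit vectors $e_j$ with the following property: for each $y\in G$ there is $j$ such that $\rho(y+se_j)\ge cs$ for $0<s<h'$. Let $F_j$ be the set of points $y$ for which $e_j$ can be chosen. If $y$ and $y+se_j$, $0<s<h'$, both lie in $F_j\cap\{\rho<r\}$, then $s<r/c$. By Fubini's theorem, the set $G\cap\{\rho<r\}$ has volume at most $Cr$. Hence $\int_G\min(1,1/(q\rho^2))\,dy\le Cq^{-1/2}$. It remains to apply Lemma~\ref{lKill}.
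\end{proof}

\section{Analyticity of Markov Semigroups}

We first show that an approximate eigenfunction with $\Re\lambda\ge0$ cannot come close to its maximum modulus outside the boundary layer.

\begin{lemma}\label{lInt}
For each $\delta>0$ there are $\varkappa\in(0,1)$ and $q_2>0$ with the following property. Let $\Re\lambda\ge0$, $q=|\lambda|\ge q_2$, $u\in W(G)$, $\|u\|\le1$, and $\|\lambda u-P_0u\|\le\varkappa q$. Then $|u(y)|\le1-\varkappa$ whenever $\rho(y)\ge\delta/\sqrt q$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples $u_n,\lambda_n,y_n$ with $\varkappa_n\to0$ and $|\lambda_n|\to\infty$. Passing to a subsequence, assume that $y_n\to y^0$ and $\lambda_n/|\lambda_n|\to\lambda^0$. By interior $W^2_p$ estimates, we may also assume that the functions $u_n(y_n+x/\sqrt{|\lambda_n|})$ converge in $C^1_{\rm loc}$ in the ball $|x|<\delta$ to a function $U$. It satisfies $P^0U=\lambda^0U$, where $P^0=\sum p_{jk}(y^0)\partial_j\partial_k$, and $|U|\le1=|U(0)|$. Now
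$$
P^0|U|^2=2\Re\lambda^0\,|U|^2+2\,|a(y^0)^{1/2}\nabla U|^2\ge0 .
$$
By the strong maximum principle, $|U|^2$ is constant, and so $\nabla U=0$. Then $\lambda^0U=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lKato}
Let $\bP$ be a Markov realization. Let $u\in\Dom(\bP)$, $\Re\lambda\ge0$, $q=|\lambda|>0$, and $f=\lambda u-\bP u$. Then $|u|\le\bR_q(q|u|+|f|)$.
\end{lemma}
\begin{proof}
For $n>0$ we have $u=\bR_{q+n}\big((q+n-\lambda)u+f\big)$ and $|q+n-\lambda|\le q+n+q^2/(2n)$. Therefore
$$
(\bI-n\bR_{q+n})|u|\le\bR_{q+n}\big(q|u|+|f|+q^2\|u\|/(2n)\big).
$$
The nonnegative operator $\bI+n\bR_q$ is inverse to $\bI-n\bR_{q+n}$, and $(\bI+n\bR_q)\bR_{q+n}=\bR_q$. Apply it to both sides and let $n\to\infty$.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thAn}
Let Conditions~\ref{condP} and~\ref{condCone} hold. Then there are $M,q_0,\vartheta>0$, depending only on $G$ and $P_0$, such that every Markov realization $\bP$ satisfies~\eqref{eqSect} in $L_\infty(G)$. The analytic semigroup $\bT_t$ generated by $\bP$ consists of nonnegative contractions for $t>0$.
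\end{theorem}
\begin{proof}
Take $\delta$ from Lemma~\ref{lBarrier} and $\varkappa$ from Lemma~\ref{lInt}. Let $\Re\lambda>0$ and $q=|\lambda|\ge\max(q_1,q_2)$. Let $u\in\Dom(\bP)$, $\|u\|=1$, and $f=\lambda u-\bP u$. We claim that $\|f\|\ge\varkappa\delta q$.

We may assume $\|f\|\le\varkappa q$. Then $|u|\le1-\varkappa+\varkappa\chi_q$ by Lemma~\ref{lInt}. Lemma~\ref{lKato} and~\eqref{eqKey} give
$$
1=\|u\|\le1-\varkappa+\varkappa(1-\delta)+\|f\|/q,
$$
which proves the claim.

Since $\lambda$ belongs to the resolvent set, we get $\|(\lambda\bI-\bP)^{-1}\|\le(\varkappa\delta|\lambda|)^{-1}$. The Neumann series extends this bound, with a larger constant, to a sector as in~\eqref{eqSect}. The last assertion follows from~\eqref{eqPW}.
\end{proof}

Since $\|\bT_t\|\le1$, the formula $\bR_q=\int_0^\infty e^{-qt}\bT_t\,dt$ extends analytically to all $q>0$. We denote by $\bT^0_t$ the semigroup corresponding to $\bR_q^0$. By~\eqref{eqPW}, $\bT_t^0\le\bT_t$.

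\section{Distribution of Eigenvalues}\label{secWeyl}

In this section Condition~\ref{condCone} is assumed. We use two facts from parabolic theory.

First, let $w\ge0$ solve $w_s=P_0w$ in $(0,\infty)\times G$, and let $r\le\min(1,\sqrt s,\rho(y))$. By the Harnack inequality~\cite{KS}, $w(s,y)\le Cw(s',y')$ for $r^2/2\le s'-s\le r^2$ and $|y'-y|\le r/2$. Hence
\begin{equation}\label{eqHar}
w(s,y)\le Cr^{-d-2}\int_s^{s+r^2}\!\!\int_Gw(s',y')\,dy'\,ds'.
\end{equation}

Second, let $E_t(y,\eta)$ be the fundamental solution of $\partial_t-P_0$ in $\bbR^d$. It is a sub-Markov transition density. Levi's method (see Chapter~IV, Secs.~11--13 in~\cite{LSU}) gives, for $0<t\le1$,
\begin{equation}\label{eqLevi}
E_t(y,\eta)=\frac{\exp\big(-|a(y)^{-1/2}(y-\eta)|^2/4t\big)}{(4\pi t)^{d/2}\sqrt{\det a(y)}}+O\big(t^{-(d-\alpha)/2}e^{-c|y-\eta|^2/t}\big).
\end{equation}
The minimality of $\bR_q^0$ and the inversion formula~\eqref{eqPW} show that $\bT^0_t$ has a density $e_t(y,\eta)$ with
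\begin{equation}\label{eqE}
0\le e_t\le E_t\le Ct^{-d/2},\qquad0<t\le1.
\end{equation}
We put $e_t=0$ outside $G\times G$.

A general realization need not have a bounded heat kernel, because the particle may jump from the boundary to a fixed point. The following lemma serves as a substitute.

\begin{lemma}\label{lDom}
There are $t_0,C_0>0$ such that, for every Markov realization and every $t\le t_0$, one can find a function $g_t\ge0$ with $\int_Gg_t\,d\eta\le C\sqrt t$ and
\begin{equation}\label{eqDom}
\|\bT_tf\|\le C_0t^{-d/2}\int_Gf\,(1+g_t)\,d\eta\qquad\text{for all }f\in L_\infty(G),\ f\ge0.
\end{equation}
\end{lemma}
\begin{proof}
1. By Lemma~\ref{lTransfer}, the formula
$$
\int_Gfg_t\,d\eta=t^{-1}\int_G(\bR_{1/t}-\bR^0_{1/t})f\,dy
$$
defines a function $g_t\ge0$. By Lemma~\ref{lVol}, $\int_G g_t\,d\eta\le C\sqrt t$.

Fix $f\ge0$ and put $J=t^{-d/2}\int_Gf(1+g_t)\,d\eta$. The function $w(s,\cdot)=(\bT_s-\bT_s^0)f$ is a nonnegative solution of $w_s=P_0w$, and
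$$
\int_0^{2t}\!\!\int_Gw\,dy\,ds\le e^2\int_G\int_0^\infty e^{-s/t}w\,ds\,dy=e^2t\int_Gfg_t\,d\eta .
$$
Let $qt\ge2$. Applying~\eqref{eqHar} with $r=\delta/\sqrt q$ to $w$, and~\eqref{eqE} to $\bT_s^0f$, we obtain
\begin{equation}\label{eqInside}
\bT_sf(y)\le C(qt)^{(d+2)/2}J\qquad\text{for }t/2\le s\le t,\quad\rho(y)\ge\delta/\sqrt q .
\end{equation}

2. The function $\Phi(s)=\|\bT_sf\|$ is nonincreasing. Fix $L\ge1$ such that $\theta=(1-\delta)/(1-e^{-L})<1$. Let $q\ge q_1$ and $t/2+L/q\le s\le t$. Write
$$
(1-e^{-L})\,\bT_sf=\int_0^{L/q}qe^{-q\tau}\,\bT_\tau\bT_{s-\tau}f\,d\tau .
$$
For these $\tau$, estimate~\eqref{eqInside} gives $\bT_{s-\tau}f\le\Phi(s-L/q)\chi_q+C(qt)^{(d+2)/2}J$. Hence, by~\eqref{eqKey},
\begin{equation}\label{eqIter}
\Phi(s)\le\theta\,\Phi(s-L/q)+C(qt)^{(d+2)/2}J .
\end{equation}

3. Fix $b>1$ with $\theta b^{(d+2)/2}<1$, and put
$$
q^{(j)}=\frac{2L\,b^j}{(1-1/b)\,t},\qquad j=0,1,\dots
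$$
Then $\sum_jL/q^{(j)}=t/2$, and $q^{(j)}\ge q_1$ if $t_0$ is small. Starting from $s=t$, apply~\eqref{eqIter} successively with $q=q^{(0)},\dots,q^{(n-1)}$. This yields
$$
\Phi(t)\le\theta^n\|f\|+CJ\sum_{j<n}\big(\theta b^{(d+2)/2}\big)^j .
$$
Let $n\to\infty$.
\end{proof}

Put $V=(4\pi)^{-d/2}\int_G(\det a(y))^{-1/2}\,dy$. The second main result is as follows.

\begin{theorem}\label{thWeyl}
Let Conditions~\ref{condP} and~\ref{condCone} hold, and let $\bP$ be a Markov realization. Then its resolvent and the operators $\bT_t$, $t>0$, are compact in $L_\infty(G)$. The eigenvalues $\lambda_j$ of $-\bP$, repeated according to algebraic multiplicity, satisfy
\begin{gather}
\sum_je^{-t\lambda_j}=Vt^{-d/2}+O(t^{-(d-\alpha)/2}),\qquad t\to0,\label{eqTr}\\
\sum_{|\lambda_j|\le r}(\Im\lambda_j/r)^2=O(r^{(d-\alpha)/2}),\qquad r\to\infty,\label{eqIm}\\
\#\{j:|\lambda_j|\le r\}=\Big(\frac{V}{\Gamma(d/2+1)}+o(1)\Big)r^{d/2},\qquad r\to\infty.\label{eqWeyl}
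\end{gather}
All the remainders are uniform with respect to $\bP$.
\end{theorem}
\begin{proof}
1. Fix $t\le t_0$ and put $m(d\eta)=C_0t^{-d/2}(1+g_t(\eta))\,d\eta$. This is a finite measure equivalent to Lebesgue measure. By Lemma~\ref{lDom}, the operators $\bT_t$ and $\bT_t^0$ have jointly measurable densities $k$ and $k^0$ with respect to $m$, and $0\le k^0\le k\le1$.

Thus $\bT_t$ extends to a Hilbert--Schmidt operator $\widetilde\bT$ in $L_2(m)$, which maps $L_2(m)$ boundedly into $L_\infty(G)$. Consequently, $\bT_{2t}$ is compact in $L_\infty(G)$. Since $t$ is arbitrarily small, the semigroup and the resolvent are compact.

The root subspace of $\widetilde\bT$ for a nonzero eigenvalue is finite-dimensional and lies in $L_\infty(G)$. It is invariant under the injective operator $\bR_q$, so it lies in $\Dom(\bP)$ and is invariant under $\bP$. On this subspace $\bT_t$ is the exponential of the matrix $t\bP$. Conversely, each root subspace of $\bP$ lies in a root subspace of $\bT_t$. Hence the nonzero eigenvalues of $\widetilde\bT$ are exactly the numbers $e^{-t\lambda_j}$, with multiplicities.

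Put $\Theta(t)=\sum_je^{-t\lambda_j}$ and $\Theta^*(t)=\sum_je^{-t\Re\lambda_j}$. Schur's inequality for $\widetilde\bT$ and Lidskii's theorem for $\widetilde\bT^2$ (see~\cite{Simon}) give
\begin{equation}\label{eqSL}
\iint k(y,\eta)k(\eta,y)\,dm\,dm=\Theta(2t)\le\Theta^*(2t)\le\iint k^2\,dm\,dm .
\end{equation}

2. Put $\beta=1-\bT^0_t1$. The function $s\mapsto1-\bT_s^01$ is nonnegative and nondecreasing, so $\beta\le e\,(1-t^{-1}\bR^0_{1/t}1)$. By Lemma~\ref{lVol} and the bound on $g_t$,
\begin{equation}\label{eqBeta}
\int_G\beta\,dy\le C\sqrt t,\qquad\int_G\beta\,dm\le Ct^{-(d-1)/2}.
\end{equation}
Since $\bT_t$ and $E_t$ are sub-Markov, for $y\in G$ we have
\begin{equation}\label{eqDefect}
\int_G(k-k^0)(y,\eta)\,m(d\eta)\le\beta(y),\qquad\int_{\bbR^d}(E_t-e_t)(y,\eta)\,d\eta\le\beta(y).
\end{equation}

We estimate the right-hand side of~\eqref{eqSL} using $k^2\le(k^0)^2+2(k-k^0)$. By~\eqref{eqBeta} and~\eqref{eqDefect}, the second term contributes at most $Ct^{-(d-1)/2}$. For the first term, \eqref{eqLevi} and~\eqref{eqE} give
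\begin{align*}
\iint(k^0)^2\,dm\,dm&=\iint e_t(y,\eta)^2\,\frac{1+g_t(y)}{1+g_t(\eta)}\,d\eta\,dy\\
&\le\int_G\int_{\bbR^d}E_t(y,\eta)^2\,d\eta\,dy+Ct^{-d/2}\int_Gg_t\,dy\\
&\le V(2t)^{-d/2}+Ct^{-(d-\alpha)/2}.
\end{align*}

The left-hand side of~\eqref{eqSL} is at least $\iint e_t(y,\eta)e_t(\eta,y)\,d\eta\,dy$. We have
\begin{multline*}
E_t(y,\eta)E_t(\eta,y)-e_t(y,\eta)e_t(\eta,y)\\
=(E_t-e_t)(y,\eta)\,E_t(\eta,y)+e_t(y,\eta)\,(E_t-e_t)(\eta,y).
\end{multline*}
Integrate over $y\in G$ and $\eta\in\bbR^d$, noting that the last term vanishes for $\eta\notin G$. By~\eqref{eqE}, \eqref{eqBeta}, and~\eqref{eqDefect}, the result is at most $Ct^{-(d-1)/2}$. The Chapman--Kolmogorov identity and~\eqref{eqLevi} now yield
$$
\Theta(2t)\ge\int_GE_{2t}(y,y)\,dy-Ct^{-(d-1)/2}\ge V(2t)^{-d/2}-Ct^{-(d-\alpha)/2}.
$$
Thus both $\Theta(t)$ and $\Theta^*(t)$ equal $Vt^{-d/2}+O(t^{-(d-\alpha)/2})$. This proves~\eqref{eqTr}.

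3. Since $\Theta$ is real, it follows that
$$
\sum_je^{-t\Re\lambda_j}\big(1-\cos(t\Im\lambda_j)\big)=\Theta^*(t)-\Theta(t)\le Ct^{-(d-\alpha)/2}.
$$
Take $t=1/r$ and use the inequality $1-\cos x\ge x^2/3$, $|x|\le1$. This gives~\eqref{eqIm}.

4. Take any realizations $\bP_n$ and any numbers $r_n\to\infty$. Place the mass $r_n^{-d/2}$ at each point $\Re\lambda_j(\bP_n)/r_n\ge0$. By step~2, the Laplace transforms of these measures converge to $Vs^{-d/2}$ for each $s>0$. The continuity theorem (Sec.~XIII.1 in~\cite{FellerBook}) shows that $\#\{j:\Re\lambda_j\le r\}$ has the asymptotics~\eqref{eqWeyl}, uniformly in $\bP$.

Clearly, $\#\{|\lambda_j|\le r\}\le\#\{\Re\lambda_j\le r\}$. Conversely, let $r\ge1$, $0<\varepsilon<1$, and suppose that $\Re\lambda_j\le(1-\varepsilon)r$ and $|\lambda_j|>r$. Then $|\Im\lambda_j|>\varepsilon r$, and $|\lambda_j|\le Cr$ by Theorem~\ref{thAn}. By~\eqref{eqIm}, the number of such eigenvalues is $O(\varepsilon^{-2}r^{(d-\alpha)/2})$. Since $\varepsilon$ is arbitrary, \eqref{eqWeyl} follows.
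\end{proof}

For $\alpha=1$, the order of the remainder in~\eqref{eqTr} is attained by the Dirichlet Laplacian in a smooth domain.

\section{Feller Semigroups and Nonlocal Conditions}\label{secFeller}

We now pass to spaces of continuous functions. For a closed, possibly empty, set $\cN\subset\pG$, let $C_\cN(\oG)$ be the space of functions in $C(\oG)$ that vanish on $\cN$.

\begin{corollary}\label{corFeller}
Let Conditions~\ref{condP} and~\ref{condCone} hold. Let $\cR_q$, $q\ge q_*>0$, be nonnegative operators in $C_\cN(\oG)$ that satisfy the resolvent identity and the bound $\|\cR_q\|\le1/q$. Suppose that $u=\cR_qf$ belongs to $W(G)$ and solves $qu-P_0u=f$. Suppose also that, for $y\in G$, the measures on $\oG\setminus\cN$ representing the functionals $f\mapsto\cR_qf(y)$ do not charge $\pG$.

Then the Feller semigroup with resolvent $\cR_q$ on the closure $X$ of the range of $\cR_q$ is analytic and compact. It extends to operators from $L_\infty(G)$ to $X$ for $t>0$, and the eigenvalues of its generator satisfy~\eqref{eqTr}--\eqref{eqWeyl}.
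\end{corollary}
\begin{proof}
Extend $\cR_q$ to $0<q<q_*$ by the Neumann series. The representing measures for $y\in G$ form a Markov resolvent $\bR_q$. Let $\bP$ be the corresponding realization.

If $f_n\to0$ boundedly almost everywhere, then $\|\bT_tf_n\|\to0$ for each $t>0$ by Lemma~\ref{lDom}. Hence $\|\bR_qf_n\|\to0$. Every $f\in L_\infty(G)$ is a bounded almost everywhere limit of functions in $C_0^\infty(G)$, so $\bR_qf\in X$. Thus $X=\overline{\Dom(\bP)}$, and the Feller semigroup is the restriction of $\bT_t$ to $X$. All root vectors of $\bP$ lie in $X$. It remains to apply Theorems~\ref{thAn} and~\ref{thWeyl}.
\end{proof}

\begin{remark}
The assumption on the sojourn cannot be omitted. Consider the heat equation in the unit disk with boundary values that rotate at unit speed. It defines a Feller semigroup on $C(\oG)$ with the viscous condition $\Delta u=\partial u/\partial\phi$, where $\phi$ is the polar angle. The generator has the eigenvalues $ik$, $k\in\mathbb Z$, so the semigroup is not analytic.
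\end{remark}

Next we turn to condition~\eqref{eqBC}. Suppose first that $G$ is Lipschitz and $\mu$ is a Borel kernel. For a bounded Borel function $\psi$ on $\pG$, let $\bH_q\psi$ be its Poisson integral for $q-P_0$ in $G$, and let $\bH_q\psi=\psi$ on $\pG$. Put $\bR^0_qf=0$ on $\pG$, and define
\begin{equation}\label{eqMin}
\bR^\mu_q=\sum_{n=0}^\infty(\bH_q\bB)^n\bR_q^0 .
\end{equation}
For $f\ge0$, the function $u=\bR^\mu_qf$ solves $u=\bR_q^0f+\bH_q\bB u$. In particular, it satisfies~\eqref{eqBC} at every boundary point. It is the least nonnegative function with $u\ge\bR_q^0f+\bH_q\bB u$. The next lemma is a version of Feller's construction of the minimal solution, and it does not use Condition~\ref{condCone}.

\begin{lemma}\label{lMin}
The kernels $\bR^\mu_q$, restricted to $G$, form a Markov resolvent.
\end{lemma}
\begin{proof}
Since $q\bR_q^01+\bH_q1\le1$, minimality gives $q\bR_q^\mu1\le1$. Property~3 of Definition~\ref{defMR} follows from the equation for $u$.

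To prove the resolvent identity, note that the operator $\bI-n\bR^0_{q+n}$ takes $\bR^0_q$ to $\bR^0_{q+n}$ and $\bH_q$ to $\bH_{q+n}$, and that it has the nonnegative inverse $\bI+n\bR_q^0$. Let $f\ge0$ and $u=\bR_q^\mu f$. Then
$$
u=\bR^0_{q+n}(f+nu)+\bH_{q+n}\bB u .
$$
By minimality, $u\ge u':=\bR^\mu_{q+n}(f+nu)$. Therefore $u'\ge\bR^0_{q+n}(f+nu')+\bH_{q+n}\bB u'$. Applying the inverse operator, we get $u'\ge\bR_q^0f+\bH_q\bB u'$, and so $u'\ge u$.

Thus $(\bI-n\bR^\mu_{q+n})\bR^\mu_q=\bR^\mu_{q+n}$. Since $\|n\bR^\mu_{q+n}\|<1$, the operator $\bR_q^\mu$ is a power series in $\bR^\mu_{q+n}$, and the two commute.
\end{proof}

Call a nonempty compact set $F\subset\pG$ a \emph{trap} if $\mu(y,F)=1$ for all $y\in F$. Let $u$ be a bounded upper semicontinuous function on $\oG$ that satisfies~\eqref{eqBC} and has a positive maximum. If all its maximum points lie on $\pG$, then they form a trap. Hence, in the absence of traps, the maximum is attained in $G$. If, in addition, $u\in W(G)$ and $f=qu-P_0u$ is continuous in $G$, the maximum principle gives
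\begin{equation}\label{eqMP}
qu\le\max(0,\sup\nolimits_Gf).
\end{equation}

\begin{theorem}\label{thNonloc}
Let Conditions~\ref{condP} and~\ref{condCone} hold.
\begin{enumerate}
\item If $G$ is Lipschitz, then, for every Borel kernel $\mu$ with $\mu(y,\oG)\le1$, the series~\eqref{eqMin} is the resolvent of an analytic compact semigroup of nonnegative contractions in $L_\infty(G)$. The eigenvalues of its generator satisfy~\eqref{eqTr}--\eqref{eqWeyl}.
\item Suppose that $\mu$ has no traps. Suppose also that, for all large $q$ and all $f\in C(\oG)$, the problem $qu-P_0u=f$, \eqref{eqBC} has a solution $u\in C(\oG)\cap W(G)$. Then the conclusions of Corollary~\ref{corFeller} hold for its solution operators $\cR_q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~1 follows from Lemma~\ref{lMin} and Theorems~\ref{thAn} and~\ref{thWeyl}.

In part~2, estimate~\eqref{eqMP} shows that the solution is unique, $\cR_q\ge0$, and $\|\cR_q\|\le1/q$. Uniqueness implies the resolvent identity. Let continuous functions $f_n$ decrease to the characteristic function of $\pG$. Then $\cR_qf_n$ decreases to the upper semicontinuous function $u(y)=\cR_q(y,\pG)\ge0$. This function satisfies~\eqref{eqBC}, and $qu=P_0u$ in $G$. By~\eqref{eqMP}, $u=0$. Hence Corollary~\ref{corFeller} applies.
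\end{proof}

\begin{remark}
Part~2 covers the problems of~\cite{Gur} when all angles, measured in the metric $a^{-1}$, exceed $\pi/2$. Solvability is Lemma~5.1 of that paper. Traps are excluded by the proof of its Lemma~3.2, which uses the nonlocal condition only at maximum points and so applies to the characteristic function of a trap. Analyticity and compactness persist under the bounded perturbations $P_1$ considered there, since a bounded perturbation of a sectorial operator with compact resolvent has the same two properties.
\end{remark}

\section{Narrow Corners}

We conclude with an example which shows that the cone condition cannot be relaxed. In a narrow corner, the diffusion started near the vertex rarely moves to a very different distance from it before being stopped. This allows us to encode a pure birth chain in the boundary condition.

Let $P_0=\Delta$. Following~\cite{Gur}, put $C_B(\oG)=\{u\in C(\oG):u\text{ satisfies }\eqref{eqBC}\}$ and
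$$
\bP_Bu=\Delta u,\qquad\Dom(\bP_B)=\{u\in C_B(\oG)\cap W(G):\Delta u\in C_B(\oG)\}.
$$

\begin{theorem}\label{thEx}
Let $G$ be a Lipschitz domain that is convex near the point $0\in\pG$. Suppose that the section $\Sigma_0$ of its tangent cone at $0$ satisfies $\Lambda(\Sigma_0)\ge2d$. Then there is a kernel $\mu$ with the following properties.
\begin{enumerate}
\item We have $\mu(0,\cdot)=0$. For $y\ne0$, $\mu(y,\cdot)$ is a probability measure carried by at most three points of $G$, and it depends continuously on $y$.
\item The operator $\bP_B$ generates a Feller semigroup on $C_B(\oG)$ and is a restriction of a Markov realization.
\item Every nonreal $\lambda$ with $\Re\lambda<0$ is an eigenvalue of $\bP_B$. Hence the spectrum of $\bP_B$ is the closed left half-plane.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\bH=\bH_0$ be the harmonic extension operator, and let $\bR^0=\bR^0_0$ be the Green operator. Put $w=\bR^01$, and define probability measures $\pi_x$ by $\pi_x(f)=\bR^0f(x)/w(x)$. Fix $\sigma\in\Sigma_0$.

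1. We claim that
\begin{equation}\label{eqRatio}
v(r\sigma)/w(r\sigma)\to0\qquad\text{as }r\to0
\end{equation}
for every $v\in C(\oG)$ that is harmonic near $0$ and vanishes on $\pG$ near $0$.

Let $K$ be the tangent cone. Let $\psi$ be the first eigenfunction in $\Sigma_0$, $0<\psi\le1$, and let $\nu\ge2$ be defined by $\nu(\nu+d-2)=\Lambda(\Sigma_0)$. Near $0$ we have $G\subset K$. Hence $|v|$ is bounded there by a multiple of the harmonic measure of the spherical part of the boundary of a truncated cone $K\cap\{|x|<\varepsilon\}$. Separation of variables gives $v(r\sigma)=O(r^\nu)$.

For $R\ge2$, consider the function $U=|x|^\nu\psi(x/|x|)\log(R/|x|)$ in $K\cap\{|x|<R\}$. It vanishes on the boundary, and
$$
\Delta U=-(2\nu+d-2)|x|^{\nu-2}\psi\ge-CR^{\nu-2}.
$$
For each $s>0$, the compact set $\{U\ge s\}$ lies in $G/r$ for all small $r$. On this set $CR^{\nu-2}r^{-2}w(rx)\ge U(x)-s$ by the maximum principle. Therefore
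$$
\liminf_{r\to0}r^{-2}w(r\sigma)\ge cR^{2-\nu}\log R .
$$
Taking $R=2$ if $\nu>2$, and letting $R\to\infty$ if $\nu=2$, we see that $r^{-\nu}w(r\sigma)\to\infty$. This proves~\eqref{eqRatio}.

Applying~\eqref{eqRatio} to $v=\bR^0f$, where $f$ vanishes near $0$, we conclude that $\pi_{r\sigma}(f)\to f(0)$ for every $f\in C(\oG)$.

2. We construct points $x_k\in G$ and smooth functions $\theta_k$ on $\bbR^d$ such that $0\le\theta_k\le1$ and $\theta_k=1$ near $0$. Write $w_k=w(x_k)$ and $\pi_k=\pi_{x_k}$. Put $\theta_0=1$.

Given $\theta_{k-1}$, use step~1 to choose $x_k$ on the ray $\{r\sigma\}$, closer to $0$ than the preceding points, such that $|x_k|<1/k$, $w_k\le k^{-2}$, and the function $v=\bH(1-\theta_{k-1})$ satisfies
\begin{equation}\label{eqChoice}
v(x_k)\le w_k/(2k),\qquad\pi_k(v)\le1/(2k).
\end{equation}
Then choose $\theta_k$ supported in a ball centered at $0$ that has radius less than $1/k$ and lies in $\{\theta_{k-1}=1\}$. Take this ball so small that~\eqref{eqChoice} also holds for $v=\bH\theta_k$. This is possible because the point $0$ has zero harmonic measure.

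The functions $\zeta_k=\theta_{k-1}-\theta_k\ge0$ vanish near $0$ and form a partition of unity on $\bbR^d\setminus\{0\}$. At each point, only one of them or two consecutive ones are nonzero. By~\eqref{eqChoice},
\begin{equation}\label{eqZeta}
\bH(1-\zeta_k)(x_k)\le w_k/k,\qquad\pi_k\big(\bH(1-\zeta_k)\big)\le1/k .
\end{equation}
Put $\varepsilon_k=kw_k\le1/k$ and
$$
\mu(y,\cdot)=\sum_{k\ge1}\zeta_k(y)\big((1-\varepsilon_k)\delta_{x_k}+\varepsilon_k\delta_{x_{k+1}}\big).
$$
This kernel has property~1 and has no traps.

Let $\mathbf c_0$ be the space of sequences tending to zero. For $c\in\mathbf c_0$, put
$$
c_k'=c_k+\varepsilon_k(c_{k+1}-c_k),\qquad\phi_c=\sum_kc'_k\zeta_k .
$$
The function $\phi_c$ is continuous, $\phi_c(0)=0$, and $\|\phi_c\|\le\|c\|$. A function $u\in C(\oG)$ belongs to $C_B(\oG)$ if and only if $c=\{u(x_k)\}\in\mathbf c_0$ and $u|_{\pG}=\phi_c$.

3. Let $\lambda\notin(-\infty,0]$, $c\in\mathbf c_0$, and $f\in C_{\{0\}}(\oG)$. The Dirichlet problem $\lambda u-\Delta u=f$, $u|_{\pG}=\phi_c$ has a unique solution $u\in C(\oG)\cap W(G)$. It satisfies
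$$
u=\bH\phi_c+\bR^0(f-\lambda u),\qquad\|u\|\le C_\lambda(\|c\|+\|f\|).
$$
The conditions $u(x_k)=c_k$ take the form
\begin{equation}\label{eqSys0}
\lambda\pi_k(u)-\frac{\bH\phi_c(x_k)-c_k}{w_k}=\pi_k(f),\qquad k\ge1 .
\end{equation}
We have $|\bH\phi_c-c_k'|\le2\|c\|\,\bH(1-\zeta_k)$ and $|u-\bH\phi_c|\le C'_\lambda(\|c\|+\|f\|)\,w$. By step~1, $\pi_k(w)\to0$ and $\pi_k(f)\to0$. Hence~\eqref{eqZeta} gives, as $k\to\infty$,
\begin{gather*}
\frac{\bH\phi_c(x_k)-c_k}{w_k}=k(c_{k+1}-c_k)+O(1/k)\,\|c\|,\\
\pi_k(u)=c_k+o(1)\,(\|c\|+\|f\|).
\end{gather*}
Thus~\eqref{eqSys0} is a linear equation in $\mathbf c_0$ of the form
\begin{equation}\label{eqSys}
(\lambda-Q+D_\lambda)c=F_\lambda f,\qquad(Qc)_k=k(c_{k+1}-c_k).
\end{equation}
Here $Q$ has its maximal domain and is closed, $F_\lambda f\in\mathbf c_0$, and $|(D_\lambda c)_k|\le o(1)\|c\|$ uniformly in $c$. In particular, $D_\lambda$ is compact.

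4. Let $\Re\lambda<0$. The equation $(\lambda-Q)c=b$ means that
$$
c_{k+1}=(1+\lambda/k)c_k-b_k/k .
$$
For large $k$ we have $|1+\lambda/k|\le1-\gamma/k$, where $\gamma=|\Re\lambda|/2$. Since $\sum1/k=\infty$, every solution satisfies $\limsup|c_k|\le\limsup|b_k|/\gamma$. Therefore $\lambda-Q$ maps its domain onto $\mathbf c_0$ and has a one-dimensional kernel, parametrized by $c_1$.

If $\lambda$ is nonreal, it follows that $\lambda-Q+D_\lambda$ is a Fredholm operator of index one. Hence~\eqref{eqSys} with $f=0$ has a solution $c\ne0$. The corresponding function $u\ne0$ belongs to $C_B(\oG)$ and satisfies $\Delta u=\lambda u$. Thus $\lambda$ is an eigenvalue of $\bP_B$.

5. Let $\lambda=q>0$. Evaluating $(q-Q)c$ at an index where $|c_k|$ is maximal, we get $q\|c\|\le\|(q-Q)c\|$. The range of $q-Q$ contains all finitely supported sequences, by backward recursion. Hence $q-Q$ is invertible, and $q-Q+D_q$ has index zero. The latter operator is injective by~\eqref{eqMP}, so it is invertible. We obtain a solution operator $\cR_q:C_{\{0\}}(\oG)\to C_B(\oG)$. By~\eqref{eqMP}, it is nonnegative and has norm at most $1/q$.

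We show that $\Dom(\bP_B)$ is dense. Let $u\in C_B(\oG)$, $c=\{u(x_k)\}$, and $\varepsilon>0$. Take a finitely supported sequence $\tilde c$ with $\|c-\tilde c\|<\varepsilon$. The function $\phi_{\tilde c}$ is smooth and vanishes near $0$, and $|u-\phi_{\tilde c}|<\varepsilon$ on $\pG$. Choose $v_1\in C_0^\infty(G)$ with $\|u-\phi_{\tilde c}-v_1\|<2\varepsilon$. The numbers $\tilde c_k-(\phi_{\tilde c}+v_1)(x_k)$ have modulus less than $3\varepsilon$, and only finitely many of them are nonzero. Correct these values by adding bump functions with small disjoint supports in $G$. This gives a smooth function $v\in C_B(\oG)$ that vanishes near $0$ and satisfies $\|u-v\|<5\varepsilon$. Now $q\cR_qv\in\Dom(\bP_B)$, and $q\cR_qv-v=\cR_q\Delta v\to0$ as $q\to\infty$.

By the Hille--Yosida theorem, $\bP_B$ generates a Feller semigroup. Together with step~4, this also proves property~3.

6. It remains to show that $\cR_qf=\bR_q^\mu f$ for $f\in C_B(\oG)$. The function $u=\cR_qf$ solves $u=\bR_q^0f+\bH_q\bB u$, so it suffices to prove that $(\bH_q\bB)^nu\to0$ pointwise.

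On the values at the points $x_k$, the operator $\bH_q\bB$ acts as a nonnegative matrix $A$ whose row sums are at most $\bH_q1(x_k)<1$. Since $\sum_nA^n(1-A1)\le1$, every entry of $A^n$ tends to zero. Hence $A^nc\to0$ boundedly and coordinatewise for $c=\{u(x_k)\}\in\mathbf c_0$. By dominated convergence, $(\bH_q\bB)^{n+1}u=\bH_q\phi_{A^nc}\to0$. Lemma~\ref{lMin} completes the proof.
\end{proof}

Theorems~\ref{thAn}, \ref{thWeyl}, and~\ref{thEx}, together with Remark~\ref{rCone}, give the following criterion.

\begin{corollary}\label{corIff}
Let $P_0=\Delta$. Let $G$ be either a bounded convex domain in $\bbR^d$, or a bounded plane domain whose boundary is smooth outside a finite set, near each point of which $G$ is an angle of opening in $(0,2\pi)$. Then the following assertions are equivalent.
\begin{enumerate}
\item Every Markov realization is sectorial.
\item Every Markov realization has compact resolvent.
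\item Every Markov realization has discrete spectrum obeying~\eqref{eqWeyl}.
\item The section $\Sigma_g$ of the tangent cone satisfies $\Lambda(\Sigma_g)<2d$ at every point $g\in\pG$. For $d=2$, this means that all angles exceed $\pi/2$.
\end{enumerate}
\end{corollary}

For example, assertions 1--3 hold in a regular pentagon and fail in a square.

\end{document}
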